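\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbf{C}}
\newcommand{\IN}{\mathbf{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\ox}{\otimes}
\newcommand{\bx}{\boxtimes}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

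\begin{document}

\title[Finite noncrossing exchangeability systems]
{Finite Noncrossing Exchangeability Systems: An Exact De~Finetti Theorem
and Optimal Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 46L53, 46L54, Secondary 60G09, 05A18}
\keywords{De Finetti theorem, noncrossing partitions, freeness with
amalgamation, quantum permutation group}

\begin{abstract}
An infinite exchangeable sequence without crossing cumulants is free with
amalgamation. We show that amalgamated free products also classify the finite
sequences of this kind, that is, the finite quantum exchangeable sequences. For
every $N\geq4$, the distributions of length $N$ form a convex set which is
affinely homeomorphic to the set of amalgamated free product states. The first
$k$ terms arise from the corresponding free sequence by conjugation with
unitaries within $\sqrt{k-1}/(N-3)$ of the identity. No faithfulness or
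singleton condition is assumed. We also determine the error in the finite free
De~Finetti theorem up to absolute constants. On polynomials of degree $n$ in $k$
terms it is of order $\min\{1,n^2/N,n\sqrt k/N\}$, and within the class of
traces it is of order $\min\{1,n^2/N\}$.
\end{abstract}

\maketitle
\tableofcontents

De~Finetti's representation of exchangeable sequences as mixtures of i.i.d.\
sequences needs infinitely many random variables. For a sequence of length $N$
there remains the estimate of Diaconis and Freedman \cite{DF80}: any $n$ of the
variables are within $n(n-1)/N$ of such a mixture in total variation.

A free analog of the infinite theorem was proved by Lehner
\cite[Theorem~1.18]{Leh06}. He showed that an exchangeability system without
crossing cumulants embeds into an amalgamated free product, provided that the
state is faithful and an extended weak singleton condition holds; see also
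\cite{Koe11}. K\"ostler and Speicher \cite{KS09} characterized freeness with
amalgamation by invariance under quantum permutations. Curran \cite{Cur09}
extended this to sequences of algebras, and Dykema, K\"ostler and Williams
\cite{DKW17} removed the assumption of faithfulness. The infinite case is
therefore understood.

Less is known for finite $N$. Curran \cite[Theorem~1.2]{Cur09} and Banica, Curran
and Speicher \cite[Theorem~4.8]{BCS12} used Weingarten calculus to show that
moments of order $n$ are within $D_n/N$ of those of an amalgamated free product,
with a constant $D_n$ whose growth is not specified. J.~Wang \cite{Wan25},
following work on the unitary dual group \cite{BCFMW22}, described the linear
relations among the moments which express quantum exchangeability. This leaves
two questions. Which states satisfy these relations, and how far can they be
from amalgamated free products?

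We answer both. Every such state comes from a Fock space with two factors. The
first factor carries all the information about the state and does not depend on
$N$. The second depends only on $N$. Replacing the second factor by its analog
for $N=\infty$ gives a bijection onto the amalgamated free product states. The
replacement can be carried out by small rotations, and Bernstein's inequality
converts the angles into estimates for all polynomials of a given degree. These
estimates have the optimal order in all parameters. In particular the best
constant $D_n$ in Curran's theorem lies between $(n-2)^2/2$ and $2n^2$.

Section~\ref{sec:prelim} contains the definitions and the two main theorems.

In Section~\ref{sec:towers} we construct the Fock spaces, and in
Section~\ref{sec:paths} we use them to classify the finite systems.

Sections~\ref{sec:rotation} and~\ref{sec:replacement} compare a finite system
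with two different amalgamated free products.

In Section~\ref{sec:lower} we prove an inequality valid in every amalgamated
free product and deduce that no other choice gives a better order of
approximation. Curran's constant is treated in the appendix.

\section{Preliminaries and statement of main results}
\label{sec:prelim}

\subsection{Noncrossing systems of arbitrary length}

All $C^*$-algebras and representations are unital. For $N\in\IN\cup\{\infty\}$
we write $[N]=\{1,\dots,N\}$, with $[\infty]=\IN$. Let $\cA^{*N}$ be the full
free product of $N$ copies of a $C^*$-algebra $\cA$, and let $a^{(j)}$ be the
$j$th copy of $a\in\cA$. A family of $*$-homomorphisms $\iota_j:\cA\to\cU$,
$j\in[N]$, together with a state $\tilde\phi$ on $\cU$ induces a state on
$\cA^{*N}$, its \emph{distribution}. A \emph{polynomial of degree at most $n$}
is a linear combination of monomials $a_1^{(h(1))}\dotsm a_n^{(h(n))}$. Norms of
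polynomials are taken in the full free product.

Let $NC_n$ be the set of noncrossing partitions of $[n]$, and let $\ker h$ be
the partition into level sets of an index function $h:[n]\to[N]$. Put
$\delta_\pi(h)=1$ if $\pi\leq\ker h$ and $\delta_\pi(h)=0$ otherwise. We denote
by $\cN_n$ the span of the functions $\delta_\pi$, $\pi\in NC_n$, on $[N]^n$.

\begin{Definition}
A state $\phi$ on $\cA^{*N}$ is \emph{noncrossing} if for all $n$ and all
$a_1,\dots,a_n\in\cA$ the function
$h\mapsto\phi(a_1^{(h(1))}\dotsm a_n^{(h(n))})$ belongs to $\cN_n$. The convex
set of these states, with the weak$^*$ topology, is denoted by $\cS_N(\cA)$.
\end{Definition}

For $N=\infty$ the coefficient of $\delta_\pi$ is the cumulant
$K_\pi(a_1,\dots,a_n)$ of \cite{Leh06}, so we recover the distributions of
Lehner's noncrossing exchangeability systems.

Suppose that $\tilde\phi=\tilde\phi\circ E$ for a conditional expectation
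$E:\cU\to\cB$, that the algebras generated by $\cB$ and $\iota_j(\cA)$,
$j\in\IN$, are free with respect to $E$, and that
$E(\iota_j(a_1)b_1\dotsm b_{n-1}\iota_j(a_n))$ does not depend on $j$ for
$a_i\in\cA$, $b_i\in\cB$. We then say that the $\iota_j$ are \emph{free i.i.d.\
over $\cB$} and call their distribution an \emph{amalgamated free product
state}. Such a state is noncrossing, because mixed $\cB$-valued free cumulants
vanish \cite{Spe98}.

\subsection{Quantum permutations}

A \emph{magic unitary} is an $N\times N$ matrix of projections $u_{ij}$ whose
rows and columns sum to $1$. For $\pi\in NC_n$ it satisfies
\begin{equation}
\label{eq:magic}
\sum_{g:[n]\to[N]}\delta_\pi(g)\,u_{g(1)h(1)}\dotsm u_{g(n)h(n)}=\delta_\pi(h)\,1 .
\end{equation}
This follows by removing interval blocks one at a time, since
$\sum_i u_{ij_1}\dotsm u_{ij_p}$ is $1$ if $j_1=\dots=j_p$ and $0$ otherwise.
The universal magic unitary defines the quantum permutation group $S_N^+$
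\cite{Wan98}, whose Haar state is a trace. By \eqref{eq:magic} a noncrossing
state is invariant under $S_N^+$, i.e., quantum exchangeable. The converse holds
because $\cN_n$ is the space of invariant vectors in $(\IC^N)^{\ox n}$; see
\cite{BC07} and \cite[Theorem~1]{Wan25}. Since $S_N^+$ is the classical
symmetric group for $N\leq3$, we assume that $N\geq4$.

\subsection{Statement of main results}

\begin{Theorem}
\label{thm:exact}
Let $\cA$ be a $C^*$-algebra and $4\leq N<\infty$.
\begin{enumerate}[(a)]
\item Let $\psi\in\cS_\infty(\cA)$, and let $\sigma_j$ be the restriction of its
GNS representation to the $j$th copy of $\cA$. Then the $\sigma_j$ are free
i.i.d.\ over an algebra $\cB$ of operators on the GNS space. Thus
$\cS_\infty(\cA)$ is the set of amalgamated free product states.
\item There is an affine homeomorphism
$$
\Lambda_N:\cS_\infty(\cA)\to\cS_N(\cA).
$$
The moments of $\Lambda_N\psi$ and of $\psi$ with given arguments $a_1,\dots,a_n$
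are linear combinations of each other, with coefficients independent of $\cA$,
$\psi$ and the $a_i$.
\item For $2\leq k\leq N$ there are skew-adjoint operators $H_1,\dots,H_k$ on
the GNS space of $\psi$, which commute with $\cB$, annihilate the cyclic vector
and satisfy
$$
\norm{H_j}\leq\frac{\sqrt{k-1}}{N-3},
$$
such that the distribution of the representations
$e^{H_j}\sigma_j(\,\cdot\,)e^{-H_j}$, $j\leq k$, is exactly the restriction of
$\Lambda_N\psi$ to $\cA^{*k}$.
\end{enumerate}
\end{Theorem}

Part (a) contains Lehner's theorem, since a faithful state has a faithful GNS
representation. This part is known from \cite{DKW17}. We obtain it as a limiting
case of (b) and (c), which are the new assertions. The map $\Lambda_N$ preserves
the distribution of a single term, but it is not the restriction map. For
instance,
$$
(\Lambda_N\psi)(a^{(1)}b^{(2)})
=\frac{N\,\psi(a^{(1)}b^{(2)})-\psi(a^{(1)}b^{(1)})}{N-1}.
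$$
Part (b) has no classical counterpart: the exchangeable laws on $\{0,1\}^N$ form
a simplex whose dimension is $N$.

To measure distances, let $\norm{\phi-\psi}_{n,k}$ be the supremum of
$\abs{\phi(W)-\psi(W)}$ over all polynomials $W\in\cA^{*k}$ of degree at most
$n$ with $\norm W\leq1$. Put
$$
\Delta(n,k,N)=\sup_{\cA}\ \sup_{\phi\in\cS_N(\cA)}\
\inf_{\psi\in\cS_\infty(\cA)}\norm{\phi-\psi}_{n,k},
$$
and define $\Delta^{\mathrm{tr}}(n,k,N)$ in the same way with $\phi$ and $\psi$
restricted to traces.

\begin{Theorem}
\label{thm:rates}
There is an absolute constant $c>0$ such that for all $N\geq4$, $n\geq2$ and
$2\leq k\leq N$
\begin{gather*}
c\min\Bigl\{1,\frac{n^2}N,\frac{n\sqrt k}N\Bigr\}
\leq\Delta(n,k,N)\leq
2\min\Bigl\{1,\frac{n^2}N,\frac{(n-1)\sqrt{k-1}}{N-3}\Bigr\},\\
c\min\Bigl\{1,\frac{n^2}N\Bigr\}
\leq\Delta^{\mathrm{tr}}(n,k,N)\leq2\min\Bigl\{1,\frac{n^2}N\Bigr\}.
\end{gather*}
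\end{Theorem}

\begin{Remark}
The states which give the lower bounds depend only on $N$. Letting $n\to\infty$,
we see that without a bound on the degree even two terms can stay at distance
$c$ from all amalgamated free products, however large $N$ is.

We do not determine the best constants in Theorem~\ref{thm:rates}. Its lower
bounds also use polynomials which are not monomials. For single monomials we
prove optimality of the order $n^2/N$ only for the particular amalgamated free
product used by Curran (Proposition~\ref{prop:curran}).
\end{Remark}

\section{Index spaces and towers}
\label{sec:towers}

We begin with the factor of the Fock space which depends on $N$.

\begin{Definition}
An \emph{index space} is a graded Hilbert space $Y=\bigoplus_{m\geq0}Y_m$, where
$Y_0$ is spanned by a unit vector $\Omega$, together with operators $c_j$ such
that
$$
c_jY_m\subseteq Y_{m+1},\qquad c_j^2=0,\qquad c_j^*c_j+c_jc_j^*=1 .
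$$
\end{Definition}

For each $j$ the operators
$$
c_j^{00}=c_j^*c_j,\qquad c_j^{10}=c_j,\qquad c_j^{01}=c_j^*,\qquad
c_j^{11}=c_jc_j^*
$$
are matrix units. We write $P_j=c_j^{00}$ and $Y_m^j=P_jY_m$. Then $c_j$ is
isometric on $Y_m^j$, and $Y_0=Y_0^j$, $Y_{m+1}=Y_{m+1}^j\oplus c_jY_m^j$.

\begin{Example}
Call a word in the alphabet $\IN$ \emph{reduced} if neighbouring letters are
different. Let $R$ have the orthonormal basis $e_w$ indexed by the reduced words
and graded by length. Put $\ell_je_w=e_{jw}$ if $w$ does not begin with $j$, and
$\ell_je_w=0$ otherwise. This is an index space, and $\ell_j^*\ell_l=0$ for
$j\neq l$. We also write $Y^\infty=R$.
\end{Example}

For finite $N\geq4$ define
$$
\beta_0=N,\qquad\lambda_m=\frac1{\beta_m-1},\qquad\beta_{m+1}=N-1-\lambda_m .
$$
By induction $N-2\leq\beta_m\leq N$ and $0<\lambda_m\leq1/(N-3)$. Let $\theta_m$
be the acute angle with $\sin^2\theta_m=1/\beta_m$, so that
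$\tan^2\theta_m=\lambda_m$. The recursion in the next proof is the Coxeter
functor of Kruglyak, Rabanovich and Samoilenko \cite{KRS02} for projections with
scalar sum.

\begin{Proposition}
\label{prop:YN}
There is an index space $Y=Y^N$ with operators $c_1,\dots,c_N$ such that on $Y_m$
\begin{equation}
\label{eq:relations}
\sum_jc_j=0,\qquad\sum_jP_j=\beta_m,\qquad
c_j^*c_l=-\lambda_mP_jP_l\quad(j\neq l).
\end{equation}
\end{Proposition}

\begin{proof}
We construct subspaces $Y_m\subseteq(\IC^N)^{\ox m}$, starting with
$Y_0=Y_0^j=\IC$. For $m\geq1$, $Y_m^j$ will be the set of vectors in $Y_m$
orthogonal to $e_j\ox(\IC^N)^{\ox(m-1)}$. Let $P_j$ be the projection of $Y_m$
onto $Y_m^j$, and assume that $\sum_jP_j=\beta_m$. Then
$$
z:Y_m\to L_m:=\bigoplus_je_j\ox Y_m^j,\qquad
zy=\beta_m^{-1/2}\sum_je_j\ox P_jy
$$
is an isometry with $z^*(\sum e_j\ox y_j)=\beta_m^{-1/2}\sum y_j$. Put
$$
Y_{m+1}=L_m\ominus zY_m=\Bigl\{\sum e_j\ox y_j\in L_m:\sum y_j=0\Bigr\}.
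$$
Decomposing $e_j\ox y$ along $L_m=zY_m\oplus Y_{m+1}$ defines an isometry
$c_j:Y_m^j\to Y_{m+1}$ by
\begin{equation}
\label{eq:angle}
e_j\ox y=\sin\theta_m\,zy+\cos\theta_m\,c_jy,\qquad y\in Y_m^j .
\end{equation}
We extend it by zero on $Y_m\ominus Y_m^j$. Taking inner products in
\eqref{eq:angle} for two different indices gives the third relation. For
$x=\sum e_j\ox x_j\in Y_{m+1}$, \eqref{eq:angle} gives
$c_j^*x=x_j/\cos\theta_m$. Hence $\sum c_j^*=0$, and the kernel of $c_j^*$ in
$Y_{m+1}$ is $Y_{m+1}^j$, so that $c_jc_j^*=1-P_j$ there. Finally
$\sum\norm{c_j^*x}^2=(1+\lambda_m)\norm x^2$, which means that
$\sum P_j=\beta_{m+1}$ on $Y_{m+1}$.
\end{proof}

The other factor does not involve $N$.

\begin{Definition}
A \emph{tower} $X$ over $\cA$ consists of Hilbert spaces $X_0,X_1,\dots$, a unit
vector $\xi\in X_0$, and a representation $\rho_m$ of $\cA$ on
$X_m\oplus X_{m+1}$ for every $m\geq0$. The spaces $X_m$, $m\geq1$, may be zero,
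and no relation between the $\rho_m$ is required.
\end{Definition}

Given a tower $X$ and an index space $Y$, put $X\bx Y=\bigoplus_mX_m\ox Y_m$. For
each $j$ the map $(x,x')\ox y\mapsto x\ox y+x'\ox c_jy$ is a unitary
\begin{equation}
\label{eq:split}
\bigoplus_m(X_m\oplus X_{m+1})\ox Y_m^j\ \simeq\ X\bx Y .
\end{equation}
It carries $\bigoplus\rho_m\ox1$ to a representation $\sigma_j$ of $\cA$. Let
$\rho^{rs}(a)$ be the operator on $\bigoplus X_m$ obtained by summing over $m$
the blocks $X_{m+s}\to X_{m+r}$ of $\rho_m(a)$. Then
\begin{equation}
\label{eq:sigma}
\sigma_j(a)=\sum_{r,s\in\{0,1\}}\rho^{rs}(a)\ox c_j^{rs}.
\end{equation}
We denote by $\Phi_N(X)$ the distribution of $(\sigma_j)_{j\in[N]}$ on
$X\bx Y^N$ in the vector state of $\xi\ox\Omega$.

For $N=\infty$ this is a variant of Voiculescu's free product representation
\cite{Voi85} in which the action depends on the level, as it does in the
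conditionally free product \cite{BLS96}.

\begin{Proposition}
\label{prop:free}
The representations $\sigma_j$ on $X\bx R$ are free i.i.d.\ over the algebra
$\cB=\prod_mB(X_m)$ of bounded sequences, acting on the first factor. After
replacing $X$ by a subtower, $\xi\ox\Omega$ is cyclic for the $\sigma_j$.
\end{Proposition}

\begin{proof}
Let $x$ belong to the algebra generated by $\cB$ and
$\sigma_1(\cA),\dots,\sigma_k(\cA)$. Take a reduced word $w$ of length $m$ which
does not begin with a letter from $[k]$. The spaces $X_{m+\abs{w'}}\ox e_{w'w}$,
with $w'$ a reduced word in $[k]$, span an invariant subspace on which the
action of $x$ does not depend on the choice of $w$. So the compression
$E(x)_m\in B(X_m)$ of $x$ to $X_m\ox e_w$ is well defined. The map $E$ is a
contractive $\cB$-bimodule projection onto $\cB$. It extends to a conditional
expectation on the norm closure and preserves the vector state of
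$\xi\ox\Omega$.

If $x$ is a polynomial in $\cB$ and $\sigma_j(\cA)$, it acts on the $m$th summand
of \eqref{eq:split} as $x_m\ox1$. Here $x_m$ is obtained by substituting
$\rho_m(a)$ for $\sigma_j(a)$ and $b_m\oplus b_{m+1}$ for $b\in\cB$, and $E(x)_m$
is the $X_m$-corner of $x_m$. This proves identical distribution. If $E(x)=0$,
then $x$ maps $X_m\ox e_w$ into $X_{m+1}\ox e_{jw}$ whenever $w$ does not begin
with $j$. An alternating product of such elements therefore lengthens the words
used to compute $E$, and its expectation is zero. This proves freeness.

Let $\fK$ be the cyclic subspace of $\xi\ox\Omega$ under the $\sigma_j$, and let
$X_m'=\{x\in X_m:x\ox R_m\subseteq\fK\}$. If $(y,y')=\rho_m(a)(x,x')$ with
$(x,x')\in X_m'\oplus X_{m+1}'$, then $y\ox e_w+y'\ox e_{jw}\in\fK$ for every
reduced word $jw$ of length $m+1$. A weak limit as $j\to\infty$ gives
$y\in X_m'$, and then $y'\in X_{m+1}'$. So $X'$ is a subtower containing $\xi$,
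and $\fK=X'\bx R$.
\end{proof}

\section{An exact De~Finetti theorem}
\label{sec:paths}

A \emph{path} is a sequence $\gamma=((r_1,s_1),\dots,(r_n,s_n))$ of steps in
$\{0,1\}^2$, read from right to left and starting at height $0$. The step
$(r,s)$ is allowed at height $m$ if $s\leq m$, and it leads to height $m-s+r$.
The path is \emph{closed} if it ends at height $0$. Put
$c_h^\gamma=c_{h(1)}^{r_1s_1}\dotsm c_{h(n)}^{r_ns_n}$. Expanding
\eqref{eq:sigma} gives
\begin{equation}
\label{eq:expansion}
\Phi_N(X)(a_1^{(h(1))}\dotsm a_n^{(h(n))})
=\sum_{\gamma\text{ closed}}M_\gamma^X(a_1,\dots,a_n)\,w_\gamma^N(h),
\end{equation}
where
$$
M_\gamma^X(a_1,\dots,a_n)
=\langle\rho^{r_1s_1}(a_1)\dotsm\rho^{r_ns_n}(a_n)\xi,\xi\rangle,\qquad
w_\gamma^N(h)=\langle c_h^\gamma\Omega,\Omega\rangle_{Y^N}.
$$
Related expansions of free product functionals over Motzkin paths are due to
Lenczewski \cite{Len20}. The orthogonality in the next proof is a form of the
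path basis familiar from Temperley--Lieb algebras \cite{GHJ89}.

\begin{Lemma}
\label{lem:basis}
For $4\leq N\leq\infty$ the functions $w_\gamma^N$, with $\gamma$ a closed path
of length $n$, belong to $\cN_n$ and are linearly independent.
\end{Lemma}

\begin{proof}
Merging the blocks of two neighbouring points keeps a partition noncrossing.
Hence the family of spaces $\cN_p$ is stable under identifying two neighbouring
variables and under multiplying by their Kronecker delta. It is also stable
under inserting a dummy variable. It therefore suffices to show that the vacuum
expectation of a word in $p$ operators $c_j$, $c_j^*$, as a function of its $p$
indices, belongs to $\cN_p$.

The expectation vanishes unless the word describes a Dyck path. For $p>0$, a
highest peak of this path, at height $m+1$ say, is a factor $c_j^*c_l$ acting on
$Y_m$. By \eqref{eq:relations} we may replace it by
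$$
\bigl((1+\lambda_m)\delta_{jl}-\lambda_m\bigr)(1-c_jc_j^*)(1-c_lc_l^*),
$$
where $\lambda_m=0$ if $N=\infty$. The resulting words do not exceed the height
$m+1$ and reach it less often. The claim follows from the three stability
properties, by induction on the maximal height and the number of times it is
reached.

For $N<\infty$ we claim that for any two paths of the same length
$$
\sum_h\langle\,\cdot\,,c_h^{\gamma'}\Omega\rangle\,c_h^\gamma\Omega
=\delta_{\gamma\gamma'}\,d_\gamma1_{Y_m}\qquad\text{with }d_\gamma>0,
$$
where $m$ is the final height of $\gamma$. This is clear for empty paths. Adding
the steps $(r,s)$ and $(r',s')$ transforms $1_{Y_m}$ into
$$
\sum_jc_j^{rs}1_{Y_m}c_j^{s'r'}
=\delta_{ss'}\sum_jc_j^{rr'}1_{Y_{m'}},\qquad m'=m-s'+r'.
$$
By \eqref{eq:relations} the last sum is zero for $r\neq r'$. It is the scalar
$\beta_{m'}>0$ for $r=r'=0$. For $r=r'=1$ it is $N-\beta_{m'}$, which is positive
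because then $m'\geq1$. This proves the claim. For closed paths it says that the
$w_\gamma^N$ are orthogonal and nonzero.

For $N=\infty$ attach a partition $\pi(\gamma)$ to $\gamma$ as follows. A step
$(0,0)$ is a singleton and $(1,0)$ opens a block. A step $(1,1)$ joins the most
recent block still open, and $(0,1)$ joins and closes that block. The path can
be recovered from $\pi(\gamma)$. By the definition of $\ell_j$, we have
$w_\gamma^\infty(h)=0$ unless $\pi(\gamma)\leq\ker h$, and $w_\gamma^\infty(h)=1$
if $\pi(\gamma)=\ker h$. This triangularity gives linear independence.
\end{proof}

Next we regard $Y=Y^N$ itself as a tower over the algebra $\IC^N$, whose minimal
projections we call $p_1,\dots,p_N$. Identify $Y_m\oplus Y_{m+1}$ with $L_m$ by
$(y,x)\mapsto zy+x$, and let $\rho_m^Y(p_i)$ be the projection onto
$e_i\ox Y_m^i$. Put $u_{ij}=\sigma_j(p_i)$ on $Y\bx Y$.

\begin{Lemma}
\label{lem:haar}
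The matrix $(u_{ij})$ is a magic unitary, and the vector $\Omega\ox\Omega$
induces the Haar state of $S_N^+$.
\end{Lemma}

\begin{proof}
By \eqref{eq:angle}, $u_{ij}$ is the projection onto the closed span of the
vectors
$$
\sin\theta_m\,y\ox y'+\cos\theta_m\,c_iy\ox c_jy',\qquad
y\in Y_m^i,\ y'\in Y_m^j,\ m\geq0 .
$$
The flip of the two factors thus exchanges $u_{ij}$ and $u_{ji}$. Since
$\sum_iu_{ij}=\sigma_j(1)=1$, the matrix is magic. By Lemma~\ref{lem:basis} the
vacuum expectation of $u_{g(1)h(1)}\dotsm u_{g(n)h(n)}$ belongs to $\cN_n$ as a
function of $h$. Now \eqref{eq:magic}, applied to the universal magic unitary,
shows that the induced state is invariant under the comultiplication.
\end{proof}

\begin{Proposition}
\label{prop:onto}
For $4\leq N<\infty$, $\cS_N(\cA)$ is the set of states $\Phi_N(X)$, where $X$
runs through the towers over $\cA$.
\end{Proposition}

\begin{proof}
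The states $\Phi_N(X)$ are noncrossing by \eqref{eq:expansion} and
Lemma~\ref{lem:basis}. Conversely let $\phi\in\cS_N(\cA)$, with GNS space $\fH$,
cyclic vector $\xi_0$ and representations $\iota_1,\dots,\iota_N$ of $\cA$.
Define a tower by
\begin{equation}
\label{eq:twirl}
X_m=\fH\ox Y_m,\qquad\xi=\xi_0\ox\Omega,\qquad
\rho_m(a)=\sum_i\iota_i(a)\ox\rho_m^Y(p_i).
\end{equation}
Then $X\bx Y=\fH\ox(Y\bx Y)$ and $\sigma_j(a)=\sum_i\iota_i(a)\ox u_{ij}$. The
moment \eqref{eq:expansion} is the vacuum expectation of
$$
\sum_g\phi(a_1^{(g(1))}\dotsm a_n^{(g(n))})\,u_{g(1)h(1)}\dotsm u_{g(n)h(n)}.
$$
By \eqref{eq:magic} this operator is $\phi(a_1^{(h(1))}\dotsm a_n^{(h(n))})\,1$.
\end{proof}

\begin{proof}[First part of the proof of Theorem~\ref{thm:exact}]
Let $\cS_\infty'(\cA)\subseteq\cS_\infty(\cA)$ be the set of states
$\Phi_\infty(X)$. We prove the theorem for this set first, and show in the next
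section that it is all of $\cS_\infty(\cA)$. Part (a) for $\cS_\infty'(\cA)$ is
Proposition~\ref{prop:free}.

By Lemma~\ref{lem:basis}, for every $4\leq N\leq\infty$ we can solve
\eqref{eq:expansion} for the numbers $M_\gamma^X(a_1,\dots,a_n)$. They are finite
linear combinations of moments of $\Phi_N(X)$, with coefficients depending only
on $N$ and $\gamma$. These numbers do not depend on $N$. Hence
$$
\Lambda_N(\Phi_\infty(X))=\Phi_N(X)
$$
is well defined and injective, and both $\Lambda_N$ and its inverse are given by
linear formulas as described in (b). In particular both are affine and weak$^*$
continuous. The range is $\cS_N(\cA)$ by Proposition~\ref{prop:onto}.
\end{proof}

\section{A rotation lemma}
\label{sec:rotation}

Both upper bounds rest on two elementary facts. The first is a form of the
direct rotation of Davis \cite{Dav58}.

\begin{Lemma}
\label{lem:rotation}
Let $\Pi$ be the projection of a Hilbert space $\fH$ onto a closed subspace
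$\fK$. Let $J:\fK\to\fH$ be an isometry such that $\Pi J$ is selfadjoint on
$\fK$ and $\Pi J\geq(1+\eps^2)^{-1/2}$. Then there is a skew-adjoint operator $H$
with $\norm H\leq\eps$ and $e^H|_{\fK}=J$. It anticommutes with $2\Pi-1$ and
annihilates the vectors fixed by $J$.
\end{Lemma}

\begin{proof}
Write $\Pi J=\cos\Theta$ with $0\leq\Theta\leq\arctan\eps\leq\eps$. The polar
decomposition of $(1-\Pi)J$ is $U\sin\Theta$, where $U$ maps the support of
$\Theta$ isometrically into $\fK^\perp$. Put $H=U\Theta-\Theta U^*$. Then
$H^2=-\Theta^2$ on $\fK$, so $e^H=\cos\Theta+U\sin\Theta=J$ on $\fK$. The other
assertions are clear from the form of $H$.
\end{proof}

\begin{Lemma}
\label{lem:bernstein}
Let $\sigma_1,\dots,\sigma_k$ be representations of $\cA$ on one Hilbert space.
Let $H_j$ be skew-adjoint with $\norm{H_j}\leq\eps$, and let $\zeta,\zeta'$ be
unit vectors annihilated by all $H_j$. For real $t$ let $\sigma^t$ be the
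representation of $\cA^{*k}$ with
$\sigma^t(a^{(j)})=e^{tH_j}\sigma_j(a)e^{-tH_j}$. If $W$ is a polynomial of
degree at most $n$, then $f(t)=\langle\sigma^t(W)\zeta,\zeta'\rangle$ satisfies
$$
\abs{f'(t)}\leq2(n-1)\eps\norm W,\qquad
\abs{f''(t)}\leq4(n-1)^2\eps^2\norm W .
$$
\end{Lemma}

\begin{proof}
In each monomial the two outermost exponentials act trivially, and at most
$2(n-1)$ remain. So $f$ extends to an entire function of exponential type at
most $2(n-1)\eps$. On the real line it is bounded by $\norm W$. Bernstein's
inequality \cite[Chapter~11]{Boa54} states that if an entire function of
exponential type at most $b$ is bounded by $M$ on the real line, then its
derivative is bounded there by $bM$. Apply it to $f$ and to $f'$.
\end{proof}

Let $Y$ be the smallest closed subspace of $Y^N$ containing $\Omega$ and
invariant under $c_1,\dots,c_k$. Thus $Y_{m+1}=\sum_{j\leq k}c_jY_m$. By
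induction on $m$, \eqref{eq:relations} shows that $Y$ is also invariant under
$c_1^*,\dots,c_k^*$. So $Y$ is an index space for these $k$ operators.

\begin{Proposition}
\label{prop:embed}
Let $\eps=\sqrt{k-1}/(N-3)$. There are an isometry $V:Y\to R$ and skew-adjoint
operators $H_1,\dots,H_k$ on $R$, all preserving the grading, such that
$V\Omega=\Omega$, $H_j\Omega=0$, $\norm{H_j}\leq\eps$ and
$$
e^{H_j}\ell_j^{rs}e^{-H_j}V=Vc_j^{rs}\qquad(j\leq k,\ r,s\in\{0,1\}).
$$
\end{Proposition}

\begin{proof}
Since $Y$ is the sum of the spaces $Y_m^j$ and $c_jY_m^j$, it is enough to
achieve
\begin{equation}
\label{eq:induction}
e^{-H_j}Vy\in R_m^j\quad\text{and}\quad e^{H_j}\ell_je^{-H_j}Vy=Vc_jy
\qquad\text{for }y\in Y_m^j .
\end{equation}
Suppose that $V$ and $H_j$ are defined on level $m$ and satisfy the first
condition there. This is the case for $m=0$. On the external direct sum
$L=\bigoplus_{j\leq k}Y_m^j$ consider
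$$
C(y_j)_j=\sum_jc_jy_j\in Y_{m+1},\qquad
U(y_j)_j=\sum_j\ell_je^{-H_j}Vy_j\in R_{m+1}.
$$
The map $C$ is onto. The map $U$ is an isometry, and it sends the $j$th summand
$L^j$ into the span of the words beginning with $j$. With $\Gamma=C^*C$, the
formula $VC=U\Gamma^{1/2}$ defines an isometry $V$ on $Y_{m+1}$.

By \eqref{eq:relations}, the diagonal entries of $\Gamma$ are $1$ and the others
have norm at most $\lambda_m$. So a unit vector $y\in L^j$ satisfies
$\langle\Gamma^2y,y\rangle\leq1+(k-1)\lambda_m^2\leq1+\eps^2$. H\"older's
inequality for the spectral measure of $y$ gives
$$
1=\langle\Gamma y,y\rangle
\leq\langle\Gamma^{1/2}y,y\rangle^{2/3}\langle\Gamma^2y,y\rangle^{1/3},
$$
whence $\langle\Gamma^{1/2}y,y\rangle\geq(1+\eps^2)^{-1/2}$.
Lemma~\ref{lem:rotation} applies to the isometry $\Gamma^{1/2}|_{L^j}$ and yields
an operator $H$ on $L$. Put $H_j=UHU^*$ on $R_{m+1}$. Then $e^{H_j}U=VC$ on
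$L^j$, which is the second condition of \eqref{eq:induction}.

If $y\in Y_{m+1}^j$, then $Vy$ lies in $UL$ and is orthogonal to
$VCL^j=e^{H_j}UL^j$. Hence $e^{-H_j}Vy\in U(L\ominus L^j)\subseteq R_{m+1}^j$.
This is the first condition on level $m+1$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:exact}]
Let $\psi=\Phi_\infty(X)$. By Proposition~\ref{prop:free} we may assume that
$X\bx R$ is its GNS space. Let the $H_j$ of Proposition~\ref{prop:embed} act on
the second factor, so that they commute with $\cB$. By \eqref{eq:sigma}, the
isometry $1\ox V$ intertwines the $j$th representation on
$X\bx Y\subseteq X\bx Y^N$ with $e^{H_j}\sigma_j(\,\cdot\,)e^{-H_j}$. This proves
(c) for $\psi\in\cS_\infty'(\cA)$. Lemma~\ref{lem:bernstein} now gives
\begin{equation}
\label{eq:firstbound}
\norm{\Phi_N(X)-\Phi_\infty(X)}_{n,k}\leq\frac{2(n-1)\sqrt{k-1}}{N-3}.
\end{equation}

Finally let $\psi\in\cS_\infty(\cA)$ be arbitrary. By Proposition~\ref{prop:onto}
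its restriction to $\cA^{*N}$ is $\Phi_N(X^N)$ for some tower $X^N$. By
\eqref{eq:firstbound}, $\Phi_\infty(X^N)\to\psi$ on every polynomial. Form a tower
$X$ by taking ultraproducts of the spaces, vectors and representations of the
$X^N$ along a free ultrafilter. Each $M_\gamma^X(a_1,\dots,a_n)$ is the limit of
the corresponding numbers for $X^N$, so $\Phi_\infty(X)=\psi$ by
\eqref{eq:expansion}. Hence $\cS_\infty'(\cA)=\cS_\infty(\cA)$.
\end{proof}

\section{Sampling with and without replacement}
\label{sec:replacement}

The bound $2n^2/N$ comes from a second amalgamated free product, which has the
advantage of being tracial when the given state is. As in \cite{DF80,Cur09}, the
magic unitary plays the part of sampling without replacement, and we compare it
with sampling with replacement.

Let $o=N^{-1/2}\sum e_i\in\IC^N$ and $F_m=(o^\perp)^{\ox m}$. Identify
$F_m\oplus F_{m+1}$ with $\IC^N\ox F_m$ by $(y,x)\mapsto o\ox y+x$, and let $p_i$
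act as the projection onto $e_i\ox F_m$. This is a tower $F$ over $\IC^N$. Put
$v_{ij}=\sigma_j(p_i)$ on $F\bx R$. This is the usual free product
representation. The columns $(v_{ij})_{i\in[N]}$, $j\in\IN$, are free partitions
of unity for the vacuum state $\tau$, which is a trace with $\tau(v_{ij})=1/N$.

Given representations $\iota_1,\dots,\iota_N$ of $\cA$ on a Hilbert space $\fH$,
consider the representations
$$
a^{(j)}\mapsto\sum_i\iota_i(a)\ox u_{ij}\qquad\text{and}\qquad
a^{(j)}\mapsto\sum_i\iota_i(a)\ox v_{ij}
$$
of $\cA^{*N}$ and $\cA^{*\infty}$, respectively. Applying the vacuum state to the
second factor gives unital completely positive maps $\Psi_u$ and $\Psi_v$ with
values in $B(\fH)$.

\begin{Proposition}
\label{prop:replacement}
For every polynomial $W\in\cA^{*N}$ of degree at most $n$,
$$
\norm{\Psi_u(W)-\Psi_v(W)}
\leq2\min\Bigl\{1,\frac{(n-1)^2}{N-3}\Bigr\}\norm W\leq\frac{2n^2}N\norm W .
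$$
\end{Proposition}

\begin{proof}
Let $Y=Y^N$, and identify $e_{j_1}\ox\dots\ox e_{j_m}$ with $e_{j_1\dots j_m}$ for
reduced words. The construction in Proposition~\ref{prop:YN} shows by induction
that $Y_m\subseteq F_m$, $Y_m\subseteq R_m$ and $Y_m^j\subseteq R_m^j$. Hence
$Y\bx Y$ is a subspace of $F\bx R$. Let $\Pi$ be the projection onto it.

For each $j\leq N$, \eqref{eq:split} gives a second isometric embedding
$$
J_j:\ Y\bx Y\simeq\bigoplus_mL_m\ox Y_m^j\ \subseteq\
\bigoplus_m(\IC^N\ox F_m)\ox R_m^j\simeq F\bx R .
$$
It fixes the vacuum and satisfies $v_{ij}J_j=J_ju_{ij}$ for all $i$. We compute
$\Pi J_j$. Let $y\in Y_m^j$. For $x\in Y_{m+1}$ we have
$J_j(x\ox c_jy)=x\ox\ell_jy$, so by \eqref{eq:angle}
$$
\Pi J_j(x\ox c_jy)=\cos\theta_m\,x\ox c_jy .
$$
For $x\in Y_m$, the relation $\sum P_i=\beta_m$ gives
$zx=(\beta_m/N)^{1/2}\,o\ox x+x'$ with $x'\in F_{m+1}$. Both $zx$ and $o\ox x$
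are orthogonal to $Y_{m+1}$, and hence so is $x'$. Therefore
$$
\Pi J_j(x\ox y)=\Pi\bigl((\beta_m/N)^{1/2}x\ox y+x'\ox\ell_jy\bigr)
=(\beta_m/N)^{1/2}\,x\ox y .
$$
Now $\sin^2\theta_m\leq1/(N-2)$, and since $N\geq4$ also
$$
1-\frac{\beta_m}N\leq\frac1N\Bigl(1+\frac1{N-3}\Bigr)\leq\frac1{N-2}.
$$
So Lemma~\ref{lem:rotation} applies to $J_j$ with $\eps^2=1/(N-3)$. Let $H_j$ be
the resulting operator. The projections $\tilde u_{ij}=e^{-H_j}v_{ij}e^{H_j}$
restrict to $u_{ij}$ on $Y\bx Y$. In particular they commute with $2\Pi-1$.

Apply Lemma~\ref{lem:bernstein} to the representations
$\sum_i\iota_i(\,\cdot\,)\ox\tilde u_{ij}$, the operators $1\ox H_j$, and two
unit vectors $\zeta,\zeta'\in\fH$ tensored with the vacuum. Then
$f(0)=\langle\Psi_u(W)\zeta,\zeta'\rangle$ and
$f(1)=\langle\Psi_v(W)\zeta,\zeta'\rangle$. The reflection $2\Pi-1$ fixes the
vacuum and conjugates $\sigma^t$ to $\sigma^{-t}$. Thus $f$ is even, $f'(0)=0$,
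and
$$
\abs{f(1)-f(0)}\leq\tfrac12\sup\abs{f''}\leq\frac{2(n-1)^2}{N-3}\norm W .
$$
The bound $2\norm W$ is trivial. The last inequality of the proposition needs
checking only for $N>n^2$ and $n\geq2$, where it follows from
$3n^2\leq(2n-1)N$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:rates}]
Let $\phi\in\cS_N(\cA)$. The bound involving $k$ follows from
\eqref{eq:firstbound} with $\psi=\Lambda_N^{-1}\phi$. For the other bounds take
for $\iota_i$ the GNS representations of $\phi$, with cyclic vector $\xi_0$. The
proof of Proposition~\ref{prop:onto} shows that
$\phi=\langle\Psi_u(\,\cdot\,)\xi_0,\xi_0\rangle$. The state
$\psi=\langle\Psi_v(\,\cdot\,)\xi_0,\xi_0\rangle$ is $\Phi_\infty$ of the tower
\eqref{eq:twirl} with $F$ in place of $Y$, so it lies in $\cS_\infty(\cA)$. It is
a trace if $\phi$ is, because $\tau$ is a trace. Now apply
Proposition~\ref{prop:replacement}.
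\end{proof}

\section{A positivity inequality and the lower bounds}
\label{sec:lower}

Infinite exchangeability implies $\psi({a^{(1)}}^*a^{(2)})\geq0$
\cite[Proposition~1.14]{Leh06}, while in a finite system this number can be
negative. Without crossing cumulants there is a stronger inequality, which
detects much smaller negative correlations.

\begin{Lemma}
\label{lem:positivity}
Let $\psi\in\cS_\infty(\cA)$. Let $y\in\cA^{*r}$ be a contraction, $y'$ its copy
with all indices increased by $r$, and $T=y^*y'$. For $\eta>0$ put
$G=(\eta^2+TT^*)^{-1}$. Then
\begin{equation}
\label{eq:positivity}
\psi(GT)\geq\bigl\lvert\psi\bigl(yG(T+i\eta)\bigr)\bigr\rvert^2 .
\end{equation}
Moreover there is a probability measure $\mu$ on $[-1,1]$ such that for
continuous $f_0$, $f_1$
\begin{equation}
\label{eq:measure}
\psi\bigl(f_0(TT^*)+f_1(TT^*)T\bigr)=\int\bigl(f_0(t^2)+tf_1(t^2)\bigr)\,d\mu(t).
\end{equation}
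\end{Lemma}

\begin{proof}
We have shown that $\psi=\Phi_\infty(X)$ for some tower. We work on the subspace
of $X\bx R$ given by the words in $[2r]$, which is invariant under $\cA^{*2r}$,
and write $\xi$ for $\xi\ox\Omega$. Let $S$ be the unitary which exchanges the
letters $j$ and $j+r$ for all $j\leq r$. Let $Z$ be $-1$ on the words whose last
letter exceeds $r$, and $1$ on all other words. Both operators fix $\xi$. Moreover
$Z$ commutes with $\cA^{*r}$, $SyS=y'$, and $ZS+SZ=2\Pi_0$, where $\Pi_0$ is the
projection onto $X_0\ox\Omega$.

The selfadjoint contraction $x=y^*Sy=TS$ satisfies
$$
x^2=TT^*,\qquad x\xi=T\xi,\qquad Zx+xZ=2y^*\Pi_0y .
$$
Its spectral measure at $\xi$ gives \eqref{eq:measure}. Put
$\zeta=(x-i\eta)^{-1}\xi=G(T+i\eta)\xi$. Since $\xi=Z\xi=Z(x-i\eta)\zeta$,
$$
\psi(GT)=\operatorname{Re}\langle\xi,\zeta\rangle
=\operatorname{Re}\langle Zx\zeta,\zeta\rangle
=\norm{\Pi_0y\zeta}^2\geq\abs{\langle y\zeta,\xi\rangle}^2 .
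$$
This is \eqref{eq:positivity}.
\end{proof}

To pass from resolvents to polynomials we use two majorants. For odd $m$ let
$s(t)=\sin(m\arcsin t)$. This is an odd polynomial of degree $m$, with
$\abs{s(t)}\leq\min\{1,m\abs t\}$ on $[-1,1]$. Choose
$\eta=\sinh(m^{-1}\operatorname{arsinh}1)$. Then $0.88\leq m\eta\leq1$ and
$s(i\eta)=i$. The numerators of
$$
f(t)=\frac{\eta t+\frac12\eta^2s(t)^2(1+s(t))^2}{t^2+\eta^2},\qquad
g(t)=\frac{t^2+\eta^2s(t)^4}{t^2+\eta^2}
$$
vanish at $\pm i\eta$, so $f$ and $g$ are real polynomials of degree $4m-2$. The
polynomial $g$ is even with $g(0)=0$, and on $[-1,1]$
\begin{equation}
\label{eq:majorants}
\frac{\eta t}{t^2+\eta^2}\leq f(t),\qquad\abs{f(t)}\leq\frac52,\qquad
\frac{t^2}{t^2+\eta^2}\leq g(t)\leq1 .
\end{equation}
We will also use that the largest odd integer not exceeding a real number
$t\geq1$ is at least $t/3$.

\begin{proof}[End of the proof of Theorem~\ref{thm:rates} in the tracial case]
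Let $\cA=\IC^N$ and $\phi=\Phi_N(Y^N)$, which is a trace by Lemma~\ref{lem:haar}.
Let $\psi\in\cS_\infty(\cA)$ be any trace. Fix $l\in[N]$, write $p=p_l^{(1)}$ and
$q=p_l^{(2)}$, and apply Lemma~\ref{lem:positivity} with $r=1$ and $y=p$. Then
$T=pq$, and $G=(\eta^2+pqp)^{-1}$ commutes with $p$. Put $\alpha_l=\psi(Gpqp)$.
By traciality $\psi(GT)=\psi(pGT)=\alpha_l$. Also
$\eta^2\psi(pG)=\psi(p)-\alpha_l$. Keeping only the imaginary part on the right
of \eqref{eq:positivity}, we get
$$
\eta^2\alpha_l\geq\bigl(\psi(p_l^{(1)})-\alpha_l\bigr)^2 .
$$
By the Cauchy--Schwarz inequality, $\alpha=\sum\alpha_l$ satisfies
$N\eta^2\alpha\geq(1-\alpha)^2\geq1-2\alpha$. Hence $\alpha\geq m^2/(N+2m^2)$.

The element
$$
W=\sum_lg\bigl((p_l^{(1)}p_l^{(2)}p_l^{(1)})^{1/2}\bigr)
$$
is a polynomial of degree at most $4m-1$. Its summands are contractions with
orthogonal supports, so $\norm W\leq1$. We have $\phi(W)=0$ because
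$u_{l1}u_{l2}=0$, and $\psi(W)\geq\alpha$ by \eqref{eq:majorants}. For $n\geq3$
take the largest odd $m\leq(n+1)/4$. Then $m\geq n/12$ and the bound follows.

For $n=2$ use $\sum_lp_l^{(1)}p_l^{(2)}$. It is a product of a row and a column
of norm one, hence a contraction. Under any trace it has the same value as $W$
for $m=1$, where $g(t)=t^2$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:rates} in the general case]
Let $\cA=M_2(\IC)\oplus\IC$. Take the tower with $X_0=X_1=\IC$ and $X_m=0$ for
$m\geq2$, in which $\rho_0$ and $\rho_1$ are the projections onto the two summands
of $\cA$. Put $\phi=\Phi_N(X)$, and let $\psi\in\cS_\infty(\cA)$ be arbitrary. Let
$a\in M_2(\IC)\oplus0$ be the matrix unit mapping $X_0$ onto $X_1$. On
$X\bx Y^N=\IC\Omega\oplus Y_1$ we have
$\sigma_j(a)=\langle\,\cdot\,,\Omega\rangle\,c_j\Omega$. The unit vectors
$c_j\Omega$ have mutual inner products $-1/(N-1)$.

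\emph{Step 1. Amplifying the negative correlation.}
We use Chebyshev polynomials as in Grover's search algorithm. Let
$r=\lfloor k/2\rfloor$ and $b=\frac1r\sum_{j\leq r}a^{(j)}$. Then $b$ and its
shifted copy $b'$ act as $\nu\langle\,\cdot\,,\Omega\rangle\omega$ and
$\nu\langle\,\cdot\,,\Omega\rangle\omega'$, with unit vectors $\omega$, $\omega'$,
$\nu>0$ and
$$
\nu^2=\frac{N-r}{r(N-1)}\leq\frac1r,\qquad
\nu^2\langle\omega,\omega'\rangle=-\frac1{N-1}.
$$
For odd $d\leq\sqrt r$ write $\sin(d\arcsin t)=t\,q(t^2)$ and put
$y=b\,q(b^*b)$. This is a polynomial of degree at most $d$. It is a contraction,
because $y^*y=\sin^2(d\arcsin\abs b)$. The contraction $T=y^*y'$ acts as
$-\kappa\langle\,\cdot\,,\Omega\rangle\Omega$, where
$$
1\geq\kappa=\frac{\sin^2(d\arcsin\nu)}{\nu^2(N-1)}
\geq\frac{4d^2}{\pi^2(N-1)}\geq\frac{d^2}{3N}.
$$
Here we used that $d\nu\leq1$, so that $d\arcsin\nu\leq\pi/2$. On the other hand,
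multiplying \eqref{eq:positivity} by $\eta^2$ and letting $\eta\to\infty$ gives
$\psi(T)\geq0$. With $d=1$ we obtain $\norm{\phi-\psi}_{2,k}\geq1/(3N)$, which
settles the case $n<8$.

\emph{Step 2. Detecting its sign.}
Let $m$ be odd with $m\kappa\leq1$. Write $f(t)=f_0(t^2)+tf_1(t^2)$ and put
$$
W=f_0(TT^*)+f_1(TT^*)T .
$$
This polynomial has degree at most $8dm$. The norms of its two terms are bounded
by the suprema of the even and odd parts of $f$, so $\norm W\leq5$. By
\eqref{eq:measure}, \eqref{eq:majorants} and \eqref{eq:positivity},
$$
\psi(W)=\int f\,d\mu\geq\eta\,\psi(GT)\geq0 .
$$
Since $-1\leq-m\kappa\leq s(-\kappa)\leq0$ and $0.88\leq m\eta\leq1$, we have
$$
\phi(W)=f(-\kappa)
\leq\frac{-\eta\kappa+\frac12\eta^2m^2\kappa^2}{\kappa^2+\eta^2}
\leq-\frac{\eta\kappa m^2}4\leq-\frac{m\kappa}5 .
$$
Thus $\norm{\phi-\psi}_{n,k}\geq m\kappa/25$ whenever $8dm\leq n$.

For $n\geq8$ take the largest odd $d\leq\min\{n/8,\sqrt r\}$, and then the largest
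odd $m\leq\min\{n/(8d),1/\kappa\}$. Since $r\geq k/3$, we get
$$
d\geq\frac{\min\{n,\sqrt k\}}{24},\qquad
m\kappa\geq\frac13\min\Bigl\{\frac{nd}{24N},1\Bigr\},
$$
and the theorem follows.
\end{proof}

\begin{Remark}
The order $\sqrt k/N$ in Theorem~\ref{thm:exact}(c) is optimal too, even if
another amalgamated free product is allowed. A universal bound
$\norm{H_j}\leq\eps$ implies $\Delta(n,k,N)\leq2(n-1)\eps$ by
Lemma~\ref{lem:bernstein}. Theorem~\ref{thm:rates} with $n=\lceil\sqrt k\,\rceil$
then gives $\eps\geq c\sqrt k/(2N)$.
\end{Remark}

\section{Appendix: Curran's constant}

We recall the setting of \cite[Theorem~1.2]{Cur09}. Let $\iota_1,\dots,\iota_N$
be quantum exchangeable with respect to a faithful normal state on the von
Neumann algebra $M$ which they generate. Then $S_N^+$ acts on $M$ by
$\iota_j(a)\mapsto\sum_i\iota_i(a)\ox u_{ij}$. Integration against the Haar state
gives a conditional expectation $E_N$ onto the fixed point algebra $\cB$. Let
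$\iota_j'$ be free i.i.d.\ over $\cB$ with respect to an expectation $E$, each
with the $\cB$-valued distribution of $\iota_1$. Let $D_n$ be the smallest
constant such that for all $N$, all such families, all $h$ and all contractions
$a_i$
$$
\bigl\lVert E_N\bigl(\iota_{h(1)}(a_1)\dotsm\iota_{h(n)}(a_n)\bigr)
-E\bigl(\iota'_{h(1)}(a_1)\dotsm\iota'_{h(n)}(a_n)\bigr)\bigr\rVert
\leq\frac{D_n}N .
$$

\begin{Proposition}
\label{prop:curran}
For $n\geq2$ we have $\frac12(n-2)^2\leq D_n\leq2n^2$.
\end{Proposition}

\begin{proof}
The upper bound is trivial for $N\leq3$, so let $N\geq4$. By
Lemma~\ref{lem:haar} the first expectation is given by $\Psi_u$. The maps
$\iota_j'=\sum_i\iota_i(\,\cdot\,)\ox v_{ij}$ are free over $M\ox1$ with respect
to $\id\ox\tau$. For $b_1,\dots,b_{p-1}\in\cB$,
\begin{align*}
(\id\ox\tau)\bigl(\iota_j'(a_1)b_1\dotsm b_{p-1}\iota_j'(a_p)\bigr)
&=\frac1N\sum_i\iota_i(a_1)b_1\dotsm b_{p-1}\iota_i(a_p)\\
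&=E_N\bigl(\iota_1(a_1)b_1\dotsm b_{p-1}\iota_1(a_p)\bigr)\in\cB .
\end{align*}
So they are free i.i.d.\ over $\cB$ with the required distribution, and the
second expectation is given by $\Psi_v$. Proposition~\ref{prop:replacement}
yields $D_n\leq2n^2$.

For the lower bound take $\cA=M_N(\IC)\ox\IC^N$ and
$\iota_j(x\ox p_i)=x\ox u_{ij}$ in $M_N(\IC)\ox L^\infty(S_N^+)$ with its product
trace. Then $\cB=M_N(\IC)$, and we may take $\iota_j'(x\ox p_i)=x\ox v_{ij}$. With
matrix units $E_{il}$, consider the contractions
$$
a=\sum_iE_{ii}\ox(1-2p_i),\qquad b=\sum_iE_{i1}\ox p_i
$$
and the monomial ${b^{(1)}}^*a^{(2)}(a^{(1)}a^{(2)})^{m-1}b^{(1)}$ of length
$2m+1$. Let $C_m$ be the Chebyshev polynomial with $C_m(\cos t)=\cos mt$. Any two
projections satisfy
$$
p\bigl((1-2p)(1-2q)\bigr)^mp=(-1)^mp\,C_m(1-2pqp),
$$
as one checks in representations of dimension at most two. In the free model our
monomial is therefore
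$$
(-1)^{m-1}E_{11}\ox\sum_iv_{i1}\,C_m(1-2v_{i1}v_{i2}v_{i1}).
$$
With $u$ in place of $v$ the sum equals $1$. Now $C_m(1-2t)=1-2m^2t+O_m(t^2)$ on
$[0,1]$, and by freeness
$$
\tau(v_{i1}v_{i2}v_{i1})=N^{-2},\qquad
\tau\bigl((v_{i1}v_{i2}v_{i1})^2\bigr)=2N^{-3}-N^{-4}.
$$
The two expectations thus differ in norm by $2m^2/N+O_m(N^{-2})$, and
$D_{2m+1}\geq2m^2$. Inserting a unit shows that $D_n$ is nondecreasing, which
gives the bound for even $n$.
\end{proof}

\begin{Remark}
For general polynomials the factor $2$ in the bound $2n^2/N$ of
Proposition~\ref{prop:replacement} cannot be lowered. Let $\cA=\IC^N$, let
$\iota_i$ be evaluation at $i$, and let $q_i$ be the mean of
$p_i^{(2)},\dots,p_i^{(N)}$. The polynomial
$W=\sum_ip_i^{(1)}C_{n-2}(1-2q_i)p_i^{(1)}$ is a contraction of degree at most
$n$ with $\Psi_u(W)=1$. In the free model $q_i$ is free from $p_i^{(1)}$ and has
first two moments $1/N$ and $2/N^2$. Hence
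$\Psi_v(W)=1-2(n-2)^2/N+O_n(N^{-2})$.
\end{Remark}

\end{document}
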